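\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Preduals of $\ell_1$ and the $w^*$-FPP]{A short proof of the characterization of the weak$^*$ fixed point property in $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Casini, Miglierina and Piasecki that describes the weak$^*$ topologies on $\ell_1$ failing the fixed point property for nonexpansive mappings. A nearest point argument shows that, when the property fails, the unit sphere contains a convex $w^*$-compact set which is not norm compact. Then, one averaging inequality extracts from any such set the required subsequence of the standard basis. The same condition on the sphere also simplifies the part of the theorem that concerns hyperplanes of $c$.
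\end{abstract}

\subjclass[2010]{Primary 47H09; Secondary 46B25}
\keywords{nonexpansive mappings, $w^*$-fixed point property, preduals of $\ell_1$}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space with closed unit ball $B_X$ and unit sphere $S_X$. A self-mapping $T$ of a set $C\subset X$ is \emph{nonexpansive} if $\|Tx-Ty\|\leq\|x-y\|$ for all $x,y\in C$. It is an \emph{isometry} if equality always holds, and it is \emph{contractive} if the inequality is strict for $x\neq y$. We say that $X^*$ lacks the $\sigma(X^*,X)$-fixed point property ($\sigma(X^*,X)$-FPP, or $w^*$-FPP) for one of these classes if some nonempty, convex, $w^*$-compact subset of $X^*$ has a fixed point free self-mapping in that class. When no class is named, nonexpansive mappings are meant. The property depends on the predual: $\ell_1$ has it as the dual of $c_0$ (see \cite{Karlovitz}) but not as the dual of $c$.

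Jap\'on Pineda and Prus (Theorem 8 in \cite{JP}) decided when $\ell_1$ has the $w^*$-FPP under the assumption that its standard basis is $w^*$-convergent. Casini, Miglierina and Piasecki (Theorem 4.1 in \cite{CMP}) removed this assumption and gave six equivalent conditions for an arbitrary predual. The aim of this paper is to give a simpler proof of their theorem.

To our knowledge, the argument of \cite{CMP} is the only one in the literature, and the later characterizations in \cite{CMPP,CMPaffine} are deduced from the theorem. Its main part starts with a special sequence taken from the proof in \cite{JP}. This sequence is perturbed into blocks whose positive and negative parts have constant masses, thinned out by an induction, and finally reduced to single coordinates. The other parts use the duality theory of hyperplanes of $c$ from \cite{CMPhyper}, two lemmas from \cite{Alspach}, and a separate fixed point construction for spaces containing such hyperplanes.

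We need none of these steps or results. Instead, we pass through the following condition on $X$:
\begin{equation}\label{S}
S_{X^*}\text{ contains a convex $w^*$-compact set that is not norm compact.}\tag{S}
\end{equation}
A related condition, in which the set has to be the $w^*$-closed convex hull of infinitely many extreme points of $B_{X^*}$, appears in Theorem 2.1 of \cite{CMPP} as a consequence of \cite{CMP}. The advantage of \eqref{S} is that it asks nothing about the shape of the set, so it is easy to verify.

In Section \ref{sec:hyper} we verify \eqref{S} when a quotient of $X$ contains a ``bad'' hyperplane of $c$. In Section \ref{sec:suff} we start from a suitable subsequence of the standard basis and obtain, from a single operator, both a ``bad'' quotient and the fixed point free mappings. The mappings themselves are those of \cite{CMP}, which follows \cite{JP} and \cite{BLS}. Section \ref{sec:main} contains the theorem and its two main implications. The first derives \eqref{S} from the lack of the $w^*$-FPP. It uses the idea, due to Goebel and Kuczumow \cite{GK} (see also \cite{Lim}), of looking at the points nearest to the coordinatewise limit of an approximate fixed point sequence. The second derives the subsequence from \eqref{S}. It rests on an estimate of Markov type, as does Step 4 in \cite{CMP}, and it ends like the Final Step there. Here, however, the estimate is applied once, to the whole convex set, and no preparation of blocks is needed. Only textbook facts are used without proof.

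We write $(e_n^*)$ for the standard basis of $\ell_1$. An element $g\in\ell_1$ acts on $c$ by
\[
g(x)=g(1)\lim_n x(n)+\sum_{n=1}^\infty g(n+1)x(n),
\]
and this identifies $c^*$ with $\ell_1$ isometrically.

\section{``Bad'' hyperplanes in the space of convergent sequences}\label{sec:hyper}

In this section we recall the hyperplanes that occur in the theorem and prove the one property of them that we need.

\begin{definition}[\cite{CMP}]
Let $f\in c^*=\ell_1$ have norm one. The hyperplane $W_f=\{x\in c:f(x)=0\}$ is ``bad'' if $|f(1)|=\frac12$ and $f(1)f(n+1)\leq0$ for infinitely many $n$.
\end{definition}

Putting $\alpha(n)=-f(n+1)/f(1)$, we see that the ``bad'' hyperplanes are exactly the spaces
\[
W(\alpha)=\Big\{x\in c:\lim_n x(n)=\sum_{n=1}^\infty\alpha(n)x(n)\Big\},
\]
where $\alpha\in S_{\ell_1}$ and the set $N^+=\{n:\alpha(n)\geq0\}$ is infinite. The proof below uses eventually constant elements of $W(\alpha)$. Such elements also serve to compute dual norms in Section 2 of \cite{CMPmodels}.

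\begin{prop}\label{prop:bad}
Let $X$ be a Banach space. If a quotient $Z$ of $X$ contains an isometric copy of a ``bad'' hyperplane, then $X$ satisfies \eqref{S}.
\end{prop}

\begin{proof}
The adjoint of the quotient map is a $w^*$-continuous linear isometry of $Z^*$ into $X^*$, so it suffices to prove \eqref{S} for $Z$. We regard the ``bad'' hyperplane $W(\alpha)$ as a subspace of $Z$. For any signs $s_1,\dots,s_k\in\{-1,1\}$, the continuous function
\[
t\longmapsto\sum_{n\leq k}\alpha(n)s_n+t\sum_{n>k}\alpha(n)
\]
maps $[-1,1]$ into itself. If $t$ is one of its fixed points there, then
\begin{equation}\label{eq:tail}
(s_1,\dots,s_k,t,t,\dots)\in S_{W(\alpha)}.
\end{equation}
Let $z_n^*\in B_{Z^*}$ be a Hahn--Banach extension of the $n$-th coordinate functional of $W(\alpha)$. Since the signs in \eqref{eq:tail} are arbitrary, $\|z_n^*-z_m^*\|=2$ for $n\neq m$.

Now take $s_n=1$ for $n\in N^+$ and $s_n=-1$ otherwise. Let $w_k$ be the corresponding vector \eqref{eq:tail} and $t_k$ its limit. We have $1\geq t_k\geq1-2\sum_{n>k}|\alpha(n)|$, so $t_k\to1$. Hence the convex $w^*$-compact set
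\[
K=\{z^*\in B_{Z^*}:z^*(w_k)\geq t_k\text{ for all }k\}
\]
lies in $S_{Z^*}$. If $n\in N^+$, then $z_n^*(w_k)$ equals $1$ or $t_k$, so $z_n^*\in K$. As $N^+$ is infinite, $K$ is not norm compact.
\end{proof}

\section{A sufficient condition for the lack of the weak$^*$ fixed point property in $\ell_1$}\label{sec:suff}

This section draws all the consequences that we need from the existence of a suitable subsequence of the standard basis.

\begin{prop}\label{prop:suff}
Let $X$ be a predual of $\ell_1$. Suppose that a subsequence $(e_{n_k}^*)$ is $\sigma(\ell_1,X)$-convergent to $e^*\in S_{\ell_1}$ and that $e^*(n_k)\geq0$ for all $k$. Then
\begin{enumerate}
\item[(a)] $X$ has a quotient isometric to a ``bad'' hyperplane;
\item[(b)] $\ell_1$ lacks the $\sigma(\ell_1,X)$-FPP both for isometries and for contractive mappings.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Delta=\{\lambda\in S_{\ell_1}:\lambda(k)\geq0\text{ for all }k\}$. After dropping finitely many terms we may assume that $\sum_k e^*(n_k)<1$. For $k\geq2$ put $\alpha(k)=e^*(n_k)$ and $u_k^*=e_{n_k}^*$, and let
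\[
\alpha(1)=1-\sum_{k\geq2}\alpha(k)>0,\qquad
u_1^*=\frac1{\alpha(1)}\Big(e^*-\sum_{k\geq2}\alpha(k)u_k^*\Big).
\]
Then $\alpha\in\Delta$, so $W(\alpha)$ is ``bad''. The $u_k^*$ are disjointly supported unit vectors, so $J\lambda=\sum_k\lambda(k)u_k^*$ defines a linear isometry of $\ell_1$ into $X^*$. Moreover, $(u_k^*)$ is $w^*$-convergent to $e^*=J\alpha$. Therefore
\[
Qx=(u_1^*(x),u_2^*(x),\dots)
\]
defines an operator $Q:X\to c$ with $\|Q\|\leq1$ and $Q(X)\subset W(\alpha)$. For $g\in c^*$ put $\widehat g=g(1)\alpha+(g(2),g(3),\dots)\in\ell_1$. By the definition of $W(\alpha)$,
\begin{equation}\label{eq:hat}
g(w)=\sum_{k=1}^\infty\widehat g(k)w(k)\quad\text{for }w\in W(\alpha),\qquad\text{and hence}\qquad Q^*g=J\widehat g.
\end{equation}

(a) Let $\varphi\in W(\alpha)^*$ and let $g\in c^*$ extend $\varphi$. By \eqref{eq:hat},
\[
\|\varphi\|\leq\|\widehat g\|=\|Q^*g\|=\|\varphi\circ Q\|\leq\|\varphi\|.
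\]
Thus $Q$, viewed as an operator into $W(\alpha)$, has an isometric adjoint. An operator between Banach spaces with an isometric adjoint maps the open unit ball onto the open unit ball (see Theorem 4.13 in \cite{Rudin}). So $X/\ker Q$ is isometric to $W(\alpha)$.

(b) As a subset of $c^*$, the set $\Delta$ consists of the elements of $B_{c^*}$ that take the value $1$ at $(1,1,\dots)$, so it is $\sigma(c^*,c)$-compact. The map $g\mapsto\widehat g$ sends $\Delta$ onto $\Delta$. By \eqref{eq:hat}, the convex set $J(\Delta)=Q^*(\Delta)$ is $\sigma(\ell_1,X)$-compact. Since it is isometric to $\Delta$, it is enough to define the two mappings on $\Delta$.

Let $R\lambda=(0,\lambda(1),\lambda(2),\dots)$ and $U=\sum_{j\geq0}2^{-j-1}R^j$, that is,
\[
(U\lambda)(n)=\sum_{i\leq n}2^{i-n-1}\lambda(i).
\]
Both operators map $\Delta$ into itself. Neither has a fixed point in $\Delta$: if $\lambda(n)$ is the first nonzero coordinate of $\lambda$, then $(R\lambda)(n)=0$ and $(U\lambda)(n)=\lambda(n)/2$. Clearly $R$ is an isometry. If $h$ is the difference of two distinct elements of $\Delta$, then $h$ has coordinates of both signs. So the inequality $|(Uh)(n)|\leq(U|h|)(n)$ is strict for large $n$, and $\|Uh\|<\|U|h|\|=\|h\|$. Hence $U$ is contractive on $\Delta$.
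\end{proof}

\section{The characterization for the preduals of $\ell_1$}\label{sec:main}

We can now prove the theorem. Conditions (1)--(6) are those of Theorem 4.1 in \cite{CMP}, and (7) is condition \eqref{S}.

\begin{thm}\label{thm:main}
For a predual $X$ of $\ell_1$, the following conditions are equivalent.
\begin{enumerate}
\item The $\sigma(\ell_1,X)$-FPP fails for nonexpansive mappings.
\item The $\sigma(\ell_1,X)$-FPP fails for isometries.
\item The $\sigma(\ell_1,X)$-FPP fails for contractive mappings.
\item Some subsequence $(e_{n_k}^*)$ of the standard basis has a $\sigma(\ell_1,X)$-limit $e^*$ such that $\|e^*\|=1$ and $e^*(n_k)\geq0$ for every $k$.
\item Some quotient of $X$ is isometric to a ``bad'' $W_f$.
\item Some quotient of $X$ contains an isometric copy of a ``bad'' $W_g$.
\item $S_{\ell_1}$ contains a convex $\sigma(\ell_1,X)$-compact set that is not norm compact.
\end{enumerate}
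\end{thm}

\begin{proof}
The implications $(2)\Rightarrow(1)$, $(3)\Rightarrow(1)$ and $(5)\Rightarrow(6)$ are trivial. By Proposition \ref{prop:suff}, (4) implies (2), (3) and (5). By Proposition \ref{prop:bad}, (6) implies (7). It remains to prove $(1)\Rightarrow(7)\Rightarrow(4)$.

\medskip
$(1)\Rightarrow(7)$. Let $T$ be a fixed point free nonexpansive self-mapping of a nonempty, convex, $w^*$-compact set $C\subset\ell_1$. Every nonempty closed convex $T$-invariant set $D\subset C$ contains a sequence $(y_n^*)$ with $\|y_n^*-Ty_n^*\|\to0$. Indeed, $D$ is bounded, so we may fix $v^*\in D$ and take for $y_n^*$ the fixed point in $D$ of the Banach contraction $\frac1nv^*+(1-\frac1n)T$. In particular, no such $D$ is norm compact, because a norm cluster point of $(y_n^*)$ would be fixed by $T$.

Take such a sequence in $C$. Passing to a subsequence, we may assume that it converges coordinatewise to some $z^*\in\ell_1$ and that $\|y_n^*-z^*\|\to r$. For every $y^*\in\ell_1$ we have
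\begin{equation}\label{eq:add}
\lim_n\|y_n^*-y^*\|=r+\|y^*-z^*\|.
\end{equation}
This follows by dominated convergence, since $|y_n^*(i)-y^*(i)|-|y_n^*(i)-z^*(i)|$ tends to $|y^*(i)-z^*(i)|$ and is bounded in modulus by the same number. For $y^*\in C$ we have $\|y_n^*-Ty^*\|\leq\|y_n^*-Ty_n^*\|+\|y_n^*-y^*\|$, so \eqref{eq:add} gives
\[
\|Ty^*-z^*\|\leq\|y^*-z^*\|.
\]
Let $d=\operatorname{dist}(z^*,C)$. This distance is attained because the norm is $w^*$-lower semicontinuous. Hence the set of nearest points
\[
D=C\cap(z^*+dB_{\ell_1})=\{y^*\in C:\|y^*-z^*\|=d\}
\]
is nonempty, convex, $w^*$-compact and $T$-invariant. By the first paragraph, $D$ is not norm compact. Thus $d>0$, and $d^{-1}(D-z^*)$ is the set required in (7).

\medskip
$(7)\Rightarrow(4)$. Let $K\subset S_{\ell_1}$ be convex and $w^*$-compact but not norm compact. For each $m\geq1$ we separate $K$ from the ball $(1-4^{-m})B_{\ell_1}$ in the $w^*$-topology, and obtain $x_m\in S_X$ with $y^*(x_m)>1-4^{-m}$ for all $y^*\in K$. Define $\Phi:B_{\ell_1}\to[0,\infty]$ by
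\[
\Phi(y^*)=\sum_{m=1}^\infty2^m\big(1-y^*(x_m)\big).
\]
All the terms are nonnegative, and $\Phi\leq1$ on $K$. Let $y^*\in K$ and let $s_i$ be the sign of $y^*(i)$. Since $\|y^*\|=1$, we have $1-y^*(x_m)=\sum_i|y^*(i)|\,(1-s_ie_i^*(x_m))$. Multiplying by $2^m$ and summing over $m$, we get
\begin{equation}\label{eq:key}
\sum_{i:\,y^*(i)\neq0}|y^*(i)|\,\Phi(s_ie_i^*)=\Phi(y^*)\leq1.
\end{equation}

The set $K$ is bounded and norm closed but not norm compact, so its tails are not uniformly small. That is, there is $\delta>0$ such that for every $N$ some $y^*\in K$ satisfies $\sum_{i>N}|y^*(i)|\geq\delta$. For this $y^*$, inequality \eqref{eq:key} yields an index $i>N$ with $\Phi(s_ie_i^*)\leq1/\delta$. Hence there is a sign $s$ such that $\Phi(se_i^*)\leq1/\delta$ for infinitely many $i$. For these $i$,
\begin{equation}\label{eq:norming}
e_i^*(sx_m)\geq1-2^{-m}/\delta\qquad\text{for all }m.
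\end{equation}
Since $X^*$ is separable, so is $X$. We can therefore choose among these indices $n_1<n_2<\dots$ such that $(e_{n_k}^*)$ is $w^*$-convergent to some $e^*\in B_{\ell_1}$. Inequality \eqref{eq:norming} passes to the limit $e^*$. Evaluating $e^*+e_{n_k}^*$ at $sx_m$ and letting $m\to\infty$, we obtain
\[
2\leq\|e^*+e_{n_k}^*\|=\|e^*\|+|1+e^*(n_k)|-|e^*(n_k)|.
\]
This forces $\|e^*\|=1$ and $e^*(n_k)\geq0$ for every $k$.
\end{proof}

\begin{rem}
The proof also works when $X^*=\ell_1(\Gamma)$ for an arbitrary infinite set $\Gamma$, if (4) refers to a sequence of distinct basis vectors. In $(1)\Rightarrow(7)$ the vectors $y_n^*$ are supported on a common countable set. In $(7)\Rightarrow(4)$ the tails are taken outside arbitrary finite subsets of $\Gamma$. The separability of $X$ was used only to extract a $w^*$-convergent subsequence. This is still possible, because $\ell_1(\Gamma)$ has the Radon--Nikod\'ym property, and the ball of a dual space with this property is $w^*$-sequentially compact (see Chapter XIII in \cite{Diestel}).
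\end{rem}

We close by noting that the quotients in (5) and (6) cannot be replaced by subspaces of $X$. This question was left open in \cite{CMP} and settled by an example in \cite{CMPmodels}.

\begin{thebibliography}{99}

\bibitem{Alspach} D. E. Alspach, {\it A $\ell_1$-predual which is not isometric to a quotient of $C(\alpha)$}, arXiv:math/9204215.

\bibitem{BLS} J. Burns, C. Lennard and J. Sivek, {\it A contractive fixed point free mapping on a weakly compact convex set}, Studia Math. 223 (2014), 275--283.

\bibitem{CMPhyper} E. Casini, E. Miglierina and \L. Piasecki, {\it Hyperplanes in the space of convergent sequences and preduals of $\ell_1$}, Canad. Math. Bull. 58 (2015), 459--470.

\bibitem{CMP} E. Casini, E. Miglierina and \L. Piasecki, {\it Separable Lindenstrauss spaces whose duals lack the weak$^*$ fixed point property for nonexpansive mappings}, Studia Math. 238 (2017), 1--16; arXiv:1503.08875.

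\bibitem{CMPaffine} E. Casini, E. Miglierina and \L. Piasecki, {\it Weak$^*$ fixed point property and the space of affine functions}, Proc. Amer. Math. Soc. 149 (2021), 1613--1620.

\bibitem{CMPmodels} E. Casini, E. Miglierina and \L. Piasecki, {\it Explicit models of $\ell_1$-preduals and the weak$^*$ fixed point property in $\ell_1$}, arXiv:2209.05116.

\bibitem{CMPP} E. Casini, E. Miglierina, \L. Piasecki and R. Popescu, {\it Weak$^*$ fixed point property in $\ell_1$ and polyhedrality in Lindenstrauss spaces}, Studia Math. 241 (2018), 159--172; arXiv:1604.07587.

\bibitem{Diestel} J. Diestel, {\it Sequences and Series in Banach Spaces}, Springer, New York, 1984.

\bibitem{GK} K. Goebel and T. Kuczumow, {\it Irregular convex sets with the fixed point property for nonexpansive mappings}, Colloq. Math. 40 (1978), 259--264.

\bibitem{JP} M. A. Jap\'on Pineda and S. Prus, {\it Fixed point property for general topologies in some Banach spaces}, Bull. Austral. Math. Soc. 70 (2004), 229--244.

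\bibitem{Karlovitz} L. A. Karlovitz, {\it On nonexpansive mappings}, Proc. Amer. Math. Soc. 55 (1976), 321--325.

\bibitem{Lim} T.-C. Lim, {\it Asymptotic centers and nonexpansive mappings in conjugate Banach spaces}, Pacific J. Math. 90 (1980), 135--143.

\bibitem{Rudin} W. Rudin, {\it Functional Analysis}, 2nd ed., McGraw-Hill, New York, 1991.

\end{thebibliography}

\end{document}
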